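# Optimal Query Complexity of Heisenberg-limited Multiple Observables Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many calls to a state-preparation unitary and its inverse are needed to estimate $M$ bounded observables with root mean squared error $\varepsilon$. We give an algorithm that uses $\mathcal O(\sqrt V)/\varepsilon$ calls, where $V\ge1$ bounds the sum of the variances. Earlier gradient-based algorithms pay additional logarithmic factors in the dimension, in $M$ or in $1/\varepsilon$. This bound has none, and it holds even for the largest of the $M$ errors. We then determine the exact prefactor of the Heisenberg limit for every family of observables: the optimal number of calls is $(\Lambda+o(1))/\varepsilon$ as $\varepsilon\to0$, where $\Lambda^2$ is a worst-case Dirichlet eigenvalue defined by the covariance matrix. For fermionic $k$-RDMs with $N$ modes, $\eta$ particles and fixed $k$, the optimal complexity at high precision is $\Theta([\eta(N-\eta)]^{k/2})/\varepsilon$. At fixed filling, this improves the bound of arXiv:2505.00698 by a factor of order $\sqrt{N\log N}$.

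## I. Introduction

A quantum simulation ends with the readout of expectation values, and repeated state preparation often dominates its cost. Sampling reaches precision $\varepsilon$ at a cost proportional to $1/\varepsilon^2$. Coherent use of the preparation circuit lowers this to $1/\varepsilon$, the Heisenberg limit (HL). With many observables, the main question is the coefficient of $1/\varepsilon$.

When only copies of the state are available, the standard tool is the classical shadow [2]. A number-conserving version estimates fermionic $k$-body reduced density matrices ($k$-RDMs) from $\mathcal O_k(\eta^k)/\varepsilon^2$ copies [3]. Collective measurements achieve a dimension-free cost that is polylogarithmic in $M$ [4, 5], and few-copy measurements admit an instance-optimal analysis at high precision [6]. None of these methods can reach the HL.

For one observable, quantum amplitude estimation (QAE) [7] reaches the HL, and Kothari and O'Donnell made its cost proportional to the standard deviation [8]. Koizumi, Wada, Mizukami and Yoshioka [1] showed that QAE with a sine probe has root mean squared error (MSE) asymptotic to $\pi/T$ after $T$ queries. They left open whether a different circuit can do better.

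For many observables, the leading approach is quantum gradient estimation (QGE) [9]. It gives a cost of order $\sqrt M/\varepsilon$ up to logarithms, which is worst-case optimal at high precision up to those logarithms [10, 11]. An adaptive version controls the MSE [12]. The best MSE bound we know of is Method II of Ref. [1]:

$$
\mathcal O\big(\sqrt{W\log m\,\log M}\big)/\varepsilon .\tag{1}
$$

Here $W$ is the norm of $\sum_jO_j^2$ on the relevant symmetry sectors and $m$ is their total multiplicity. The factor $\log m$ is typically proportional to the system size. A recent protocol with Hamiltonian access has cost governed by $\|\sum_jO_j^2\|^{1/2}$, with polylogarithmic factors that include an intrinsic rank [13]. For classical random vectors, which correspond to commuting observables, the cost can be tied to the total variance, with a remaining factor $\log M$ [14, 15].

In this work we remove these overheads and determine the optimal coefficient. There are three results (see Table 1).

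1. Theorem 1 replaces Eq. (1) by $\mathcal O(\sqrt V)/\varepsilon$, under a stronger error criterion. The total variance never exceeds $W$.
2. Theorem 2 gives the exact asymptotic prefactor for every family of observables, optimized over all algorithms. Its case $M=1$ answers the question about QAE.
3. Theorem 3 gives matching upper and lower bounds for fermionic $k$-RDMs.

**Table 1.** Queries needed for $M$ observables in dimension $d$.

| Method | Queries | Error criterion |
|---|---|---|
| QGE [10] | $\tilde{\mathcal O}(\sqrt M/\varepsilon)$ | additive |
| Adaptive QGE [12] | $\mathcal O(\sqrt{M\log d}\,\log M)/\varepsilon$ | each MSE |
| Method II [1] | $\mathcal O(\sqrt{W\log m\log M})/\varepsilon$ | each MSE |
| Commuting case [15] | $\mathcal O(\sqrt V\log M)/\varepsilon$ | additive |
| Theorem 1 | $\mathcal O(\sqrt V)/\varepsilon$ | mean square of the largest error |
| Theorem 2 | $(\Lambda+o(1))/\varepsilon$, optimal | each MSE |

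Several ingredients come from earlier work:

- The product of a reflection and a Cayley transform is the generalized Grover operator of Ref. [8].
- Transducers, and the argument that removes their catalyst, are due to Belovs, Jeffery and Yolcu [16]. Chains of Cayley transducers were used for Hamiltonian simulation in Ref. [17].
- The compactly supported cosine kernel was used for shadow tomography in Ref. [18].
- Our adaptive outer loop follows Refs. [1, 12].
- Band-limited priors come from the $\pi$-corrected HL [19]. Dirichlet problems are known to govern the estimation of unitaries [20, 21].

Our main new step is a phase encoding whose error depends only on the *average* variance over the probe. This allows a probe whose ideal readout is accurate in all coordinates with certainty. For Theorem 2, we also construct a walk that reaches every frequency allowed by the lower bound.

Section II fixes the problem. Section III presents the algorithm without logarithmic overhead, and Sec. IV derives the exact prefactor. Section V treats $k$-RDMs, and Sec. VI discusses limitations. Appendix A states the standard tools (T1)–(T4) that we use.

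## II. Problem setting

Let $O_1,\dots,O_M$ be Hermitian operators with $\|O_j\|\le1$, given by controlled block-encodings $B_j$ on at most $n_B$ qubits. Let $\mathcal H$ be a subspace invariant under every $O_j$. It may be a sum of symmetry sectors or the whole space. The target state $\psi=U_\psi|0\rangle$ lies in $\mathcal H$. We write

$$
\mu_j=\langle\psi|O_j|\psi\rangle,\qquad (\Sigma_\psi)_{jl}=\operatorname{Re}\langle\psi|O_jO_l|\psi\rangle-\mu_j\mu_l .
$$

**Problem 1** [1]. Given $\varepsilon\in(0,1)$ and access to $U_\psi$ and $U_\psi^\dagger$, output estimators with $\mathbb E[(\hat u_j-\mu_j)^2]\le\varepsilon^2$ for every $j$.

Let $Q(\varepsilon)$ be the least worst-case number of queries among algorithms that solve Problem 1 for every $U_\psi$ with $\psi\in\mathcal H$. Our lower bounds allow controlled queries, adaptivity and full knowledge of the $O_j$.

We use the unitaries

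$$
\mathrm{Ref}_\psi=2|\psi\rangle\langle\psi|-1,\qquad \mathrm{Cay}(G)=(1+iG)(1-iG)^{-1},
$$

where $G$ is Hermitian. A reflection, controlled or not, costs two queries. We write $|x|$ for the Euclidean norm.

The *Fourier measurement* of a state $\sum_{x\in\mathbb Z^M}|x\rangle|f_x\rangle$ returns $z\in[-\pi,\pi)^M$ with density $(2\pi)^{-M}\|\sum_xe^{-ix\cdot z}f_x\|^2$. On a finite box, it is implemented by applying $e^{-ix\cdot z_0}$ for a uniformly random $z_0$, applying inverse quantum Fourier transforms, and adding $z_0$ to the measured angles.

## III. QGE algorithm without logarithmic overhead

We first state the result. Section III A constructs the phase encoding, Sec. III B chooses the probe, and Sec. III C combines them adaptively.

**Theorem 1.** *Let $V\in[1,M]$ be a known upper bound on $\operatorname{tr}\Sigma_\psi$. For every $\varepsilon\in(0,1)$, Algorithm 1 outputs estimators with*

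$$
\mathbb E\Big[\max_j(\hat u_j-\mu_j)^2\Big]\le\varepsilon^2
$$

*using $\mathcal O(\sqrt V)/\varepsilon$ queries, with a universal implied constant. It uses $\mathcal O(M\log(2M/\varepsilon))$ probe qubits, $\tilde{\mathcal O}(M/\varepsilon)$ calls to each $B_j^{\pm1}$, and $\mathrm{poly}(M,n_B)\,\tilde{\mathcal O}(1/\varepsilon)$ other gates.*

*Remark.* We have $\operatorname{tr}\Sigma_\psi\le\langle\psi|\sum_jO_j^2|\psi\rangle\le W$. Thus $V=\max(1,W)$ is always a valid choice, and no knowledge beyond that in Ref. [1] is needed. The choice $V=M$ matches the lower bound of Ref. [10] up to a constant.

### A. Phase encoding at a cost set by the variance

**Lemma 1.** *Let $H$ be Hermitian, with mean $\mu$ and variance $\sigma^2$ in $\psi$. Let $a>0$, let $n,K$ be positive integers, and put $\kappa=1/(2n+a)$. There is a circuit $\mathcal W$ on a label register and the system such that*

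$$
\big\|\mathcal W|0\rangle\psi-e^{2in\arctan(\mu/2n)}|0\rangle\psi\big\|^2\le\frac{2(a^2+\sigma^2)}{aK}.\tag{2}
$$

*It uses at most $2K$ controlled reflections $\mathrm{Ref}_\psi$ and at most $K+2n$ controlled gates $\mathrm{Cay}(\kappa H)$. Its other gates depend only on $a,n,K$.*

The number of reflections is bounded independently of $n$. We can therefore make the phase nearly linear in $\mu$ without further queries.

*Proof.* We build a single step, chain $n$ steps, and then bound the error.

Put $s=1/(2n)$, so that $\kappa=s/(1+sa)$. Let $e\propto(1,\sqrt{sa})$ and $e'\propto(\sqrt{sa},-1)$ be unit vectors in $\mathbb C^2$. They are orthogonal, so

$$
S=|e\rangle\langle e|\otimes\mathrm{Cay}(\kappa H)-|e'\rangle\langle e'|\otimes1
$$

is unitary. The vector $\xi=(H-\mu)\psi$ is orthogonal to $\psi$ and has norm $\sigma$. Define

$$
\zeta^\pm=(1\pm is\mu)\psi\ \oplus\ \sqrt{s/a}\,(a\psi\pm i\xi).
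$$

Contracting $\zeta^\pm$ with $(1,\sqrt{sa})$ gives $(1+sa)(1\pm i\kappa H)\psi$. Contracting it with $(\sqrt{sa},-1)$ gives $\pm i\sqrt{s/a}\,(sa\mu\psi-\xi)$. Hence $S\zeta^-=\zeta^+$. Dividing by $1-is\mu$, we obtain

$$
S(\psi\oplus v^-)=\omega\psi\oplus v^+,\qquad \mathrm{Ref}_\psi v^+=v^-,\tag{3}
$$

where

$$
\omega=e^{2i\arctan(s\mu)},\qquad v^\pm=\frac{\sqrt{s/a}\,(a\psi\pm i\xi)}{1-is\mu},\qquad\|v^\pm\|^2\le\frac{s(a^2+\sigma^2)}a .
$$

The label register has $K$ basis states called *slots*, $\tau=0,\dots,K-1$, and $n$ basis states called *cells*, $l=0,\dots,n-1$. Its initial state $|0\rangle$ is slot $0$. Put $g=\lceil n/K\rceil$. The circuit first prepares the uniform superposition of the slots, by a unitary that fixes the cells. For $t=0,\dots,(K-1)g+n-1$, it then does the following.

1. If $g$ divides $t$, apply $\mathrm{Ref}_\psi$ controlled on the label being a cell.
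2. Apply $S$ to every pair (slot $\tau$, cell $l$) with $\tau g+l=t$.

Finally, it undoes the initial superposition.

The pairs in step 2 are disjoint. One controlled Cayley gate, conjugated by a label rotation and accompanied by a sign, therefore serves all of them. There are $(K-1)g+n\le K+2n$ time steps and $K+\lfloor(n-1)/g\rfloor\le2K$ reflections.

For the analysis only, add to the input a vector $v$ whose component in cell $l$ is

$$
K^{-1/2}\omega^l\,\mathrm{Ref}_\psi^{\lfloor l/g\rfloor+1}v^- .
$$

Cell $l$ then holds $K^{-1/2}\omega^lv^-$ when it is first used. Each slot meets the cells in increasing order, and each cell is reflected exactly once between consecutive uses. By Eq. (3) and induction on $t$, slot $\tau$ and cell $l$ hold $K^{-1/2}\omega^l(\psi\oplus v^-)$ when they meet.

Every slot thus ends with $K^{-1/2}\omega^n\psi$, and

$$
\mathcal W(|0\rangle\psi+v)=\omega^n|0\rangle\psi+v',\qquad\|v'\|^2=\|v\|^2\le\frac{a^2+\sigma^2}{2aK}.
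$$

By linearity, the error without $v$ is $\|v'-\mathcal Wv\|\le2\|v\|$. ∎

### B. A probe with compactly supported error

For $w>0$, define

$$
\varphi_w(z)=\begin{cases}w^{-1/2}\cos(\pi z/2w),&|z|\le w,\\0,&\text{otherwise.}\end{cases}\tag{4}
$$

For $w\le1/2$, expand $\varphi_w(z)=(2\pi)^{-1/2}\sum_{x\in\mathbb Z}c_xe^{-ixz}$ on $[-\pi,\pi)$. The coefficients are real and even. Parseval's identity for $\varphi_w$ and $\varphi_w'$ gives

$$
\sum_xc_x^2=1,\qquad\sum_xx^2c_x^2=\beta^2,\qquad\beta=\frac\pi{2w}.\tag{5}
$$

In Ref. [1] the probe amplitudes have a cosine profile. Here the cosine profile belongs to the *readout error*. The amplitudes $c_x$ decay only polynomially, but Lemma 1 needs only their second moment.

**Lemma 2.** *Given $w\in(0,1/2]$ and $u\in[-1,1]^M$, there is a circuit with $\mathcal O(\sqrt V/w)$ queries and output $z\in[-\pi,\pi)^M$ such that, whenever $\|\mu-u\|_\infty\le2w$,*

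$$
\Pr\big[\|z-(\mu-u)\|_\infty\le w\big]\ge3/4 .
$$

*It calls each $B_j^{\pm1}$ at most $\tilde{\mathcal O}(M/w)$ times.*

*Proof.* For $x\in\mathbb Z^M$, put $c_x=\prod_jc_{x_j}$ and $H_x=\sum_jx_j(O_j-u_j)$. This operator has mean $\mu_x=x\cdot(\mu-u)$ and variance $\sigma_x^2=x^T\Sigma_\psi x$. Consider the ideal state

$$
\Upsilon=\sum_xc_xe^{i\mu_x}|x\rangle|0\rangle\psi .
$$

Its Fourier measurement has density $\prod_j\varphi_w(z_j-\mu_j+u_j)^2$. There is no wrap-around because $3w<\pi$. The ideal state therefore succeeds in all coordinates with probability one.

Under the distribution $c_x^2$, the coordinates of $x$ are independent, centered and of variance $\beta^2$. Consequently,

$$
\mathbb E\,\sigma_x^2=\beta^2\operatorname{tr}\Sigma_\psi\le\beta^2V,\qquad\mathbb E\,\mu_x^2\le\pi^2M,\qquad\mathbb E|x|^2=\beta^2M.\tag{6}
$$

Choose

$$
a=\beta\sqrt V,\qquad K=\lceil25a\rceil,\qquad n=6000M,\qquad\rho=20\beta\sqrt M .
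$$

The circuit prepares $\psi$ and the probe $\sum_xc_x|x\rangle$, truncated to $\|x\|_\infty\le\rho$ and renormalized. It applies Lemma 1 with $H=H_x$, controlled on $x$, and performs the Fourier measurement. Only the Cayley gates depend on $x$, so the number of queries is at most $4K+1$.

For $|x|\le\rho$ there are three errors. We bound the root mean square of each under $c_x^2$.

- By Eqs. (2) and (6), the error of Lemma 1 contributes at most $\sqrt{4a/K}\le0.4$.
- The nonlinearity of the phase satisfies
$$
|e^{i\mu_x}-e^{2in\arctan(\mu_x/2n)}|\le\min\Big\{2,\frac{|\mu_x|^3}{12n^2}\Big\}\le\frac{|\mu_x|}{(3n^2)^{1/3}}\le\frac{|\mu_x|}{\sqrt{2n}} .
$$
Here we used $\min(2,y)\le(4y)^{1/3}$. The contribution is at most $\pi/\sqrt{12000}<0.03$.
- We implement each Cayley gate with error $0.01/(K+2n)$, which contributes at most $0.01$.

By Markov's inequality, the values with $|x|>\rho$ have total weight at most $1/400$. Each has error at most $2$, whether or not it was truncated.

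Let $\Psi$ be the actual final state, and let $\nu$ be the norm of the truncated probe. Then $\nu^2\ge399/400$ and

$$
\|\nu\Psi-\Upsilon\|^2\le0.44^2+4/400<0.21 .
$$

The projector onto failing outcomes annihilates $\Upsilon$. The failure probability is therefore at most $0.21/\nu^2<1/4$.

It remains to implement the Cayley gates for $|x|\le\rho$. By (T1), $1+i\kappa H_x$ has an $x$-controlled block-encoding with normalization $\alpha=1+2\kappa\sqrt M\rho$. This operator has singular values at least one. Its polar unitary is $e^{i\arctan(\kappa H_x)}$, whose square is $\mathrm{Cay}(\kappa H_x)$. By (T2), one Cayley gate costs $\mathcal O(\alpha\log(K+2n))$ calls to each $B_j^{\pm1}$. Since $\kappa(K+2n)\le26$, we have $(K+2n)\alpha=\mathcal O(M/w)$. ∎

### C. Adaptive scheme

> **Algorithm 1.**
>
> **Input:** $U_\psi$, $\{B_j\}$, $V$ and $\varepsilon$.
>
> 1. Set $u\leftarrow0$ and $L\leftarrow\lceil\log_2(2/\varepsilon)\rceil$.
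> 2. For $q=1,\dots,L$:
>    - Set $w_q=2^{-q}$ and $\delta_q=8^{q-L}/24$. Let $R_q$ be the least odd integer with $R_q\ge8\ln(1/\delta_q)$.
>    - Run Lemma 2 with $(w_q,u)$ independently $R_q$ times.
>    - Take coordinate-wise medians and clip them to $[-2w_q,2w_q]$.
>    - Add the result to $u$, and clip $u$ to $[-1,1]^M$.
> 3. Output $\hat u=u$.

*Proof of Theorem 1.* Call round $q$ good if it ends with $\|u-\mu\|_\infty\le w_q$. If all earlier rounds are good, round $q$ satisfies the hypothesis of Lemma 2.

If more than half of its runs succeed, every median is accurate. No union bound over $j$ is needed, because a successful run is accurate in all coordinates. Clipping to an interval that contains the target cannot increase the error. By Hoeffding's inequality, round $q$ is then good except with probability $e^{-R_q/8}\le\delta_q$.

If $q$ is the first round that is not good, the final error is at most $2w_q+\sum_{q'\ge q}2w_{q'}\le6w_q$. Hence

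$$
\mathbb E\|\hat u-\mu\|_\infty^2\le w_L^2+36\sum_{q=1}^L\delta_qw_q^2=w_L^2\Big(1+\frac32\sum_{q=1}^L2^{q-L}\Big)\le4w_L^2\le\varepsilon^2 .
$$

Since $R_q=\mathcal O(L-q+1)$, we have $\sum_qR_q/w_q=\mathcal O(2^L)=\mathcal O(1/\varepsilon)$. Lemma 2 now gives both oracle counts.

In each run, the probe is a product of $M$ states of dimension $\mathcal O(\sqrt M/w_q)$. The label operations need only reversible arithmetic and one-qubit rotations. Together with (T1), this gives the remaining bounds. ∎

## IV. Exact prefactor of the Heisenberg limit

We now fix the observables and let $\varepsilon\to0$. After stating the result, we prove the lower bound in Sec. IV A and attain it in Sec. IV B.

**Definition 1.** Let $\Sigma$ be a real positive semidefinite matrix of rank $r$. Choose a real $M\times r$ matrix $J$ with $JJ^T=4\Sigma$. For a probability vector $p$, put $D_p=\operatorname{diag}(p)$ and

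$$
\lambda(\Sigma,p)=\inf_\chi\int\big|D_p^{1/2}J\nabla\chi(y)\big|^2\,dy .\tag{7}
$$

The infimum is over smooth $\chi$ with $\|\chi\|_2=1$ and compact support in the open unit ball of $\mathbb R^r$. We set $\lambda=0$ if $r=0$. The value does not depend on $J$, which is unique up to an orthogonal transformation of $\mathbb R^r$. Define

$$
\Lambda=\sup_{\psi\in\mathcal H,\,p}\sqrt{\lambda(\Sigma_\psi,p)},\qquad\Gamma=\max_{\psi\in\mathcal H,\,p}\operatorname{tr}\sqrt{D_p^{1/2}\Sigma_\psi D_p^{1/2}} .
$$

**Theorem 2.** *For every family of observables,*

$$
\lim_{\varepsilon\to0}\varepsilon\,Q(\varepsilon)=\Lambda .
$$

*Moreover,*

$$
\Gamma\le\Lambda\le\min\big\{\pi\Gamma,\ (\Gamma^{2/3}+\pi^{2/3})^{3/2}\big\},\qquad\Gamma^2\le\max_{\psi\in\mathcal H}\operatorname{tr}\Sigma_\psi.\tag{8}
$$

*Remark.* For one observable, the ball is an interval and $\Lambda=\pi\max_\psi\sqrt{\Sigma_\psi}$. If $+1$ and $-1$ are both eigenvalues on $\mathcal H$, then $\Lambda=\pi$. No algorithm can therefore improve the leading error $\pi/T$ of the QAE circuit in Ref. [1]. In contrast, Eq. (8) shows that $\Lambda/\Gamma\to1$ as $\Gamma\to\infty$, so the factor $\pi$ disappears.

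### A. Lower bound for arbitrary algorithms

Fix $\psi_0=U_0|0\rangle\in\mathcal H$ with $r=\operatorname{rank}\Sigma_{\psi_0}\ge1$. Put $\xi_j=(O_j-\langle\psi_0|O_j|\psi_0\rangle)\psi_0$. These vectors lie in $\mathcal H$, are orthogonal to $\psi_0$, and have Gram matrix $\Sigma_{\psi_0}$ for the real inner product $\operatorname{Re}\langle\cdot|\cdot\rangle$.

Let $e_1,\dots,e_r$ be a basis of their real span that is orthonormal for this inner product. For $\theta\in\mathbb R^r$, define

$$
e_\theta=\sum_l\theta_le_l,\qquad A_\theta=\sum_l\theta_l\big(|e_l\rangle\langle\psi_0|-|\psi_0\rangle\langle e_l|\big),\qquad U_\theta=e^{A_\theta}U_0 .
$$

The operator $A_\theta$ is anti-Hermitian and has norm $|\theta|$. The prepared state is

$$
\psi_\theta=\cos|\theta|\,\psi_0+\frac{\sin|\theta|}{|\theta|}\,e_\theta\in\mathcal H.\tag{9}
$$

Put $J_{jl}=2\operatorname{Re}\langle\xi_j|e_l\rangle$, so that $JJ^T=4\Sigma_{\psi_0}$. Taylor's theorem and $\|[[O_j,A_\theta],A_\theta]\|\le4|\theta|^2$ show that, for all real $\theta$,

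$$
\mu(\theta)=\mu(0)+J\theta+\delta(\theta),\qquad|\delta_j(\theta)|\le2|\theta|^2.\tag{10}
$$

**Lemma 3.** *There is a universal constant $c_0$ with the following property. For every $b>0$ there is a prior on $\theta$ with $\mathbb E|\theta|^6\le(c_0r/b)^6$ such that, for every $p$, any $T$-query solution of Problem 1 satisfies*

$$
\frac{\sqrt{\lambda(\Sigma_{\psi_0},p)}}{T+b}\le\varepsilon+\Big(\mathbb E\sum_jp_j\delta_j(\theta)^2\Big)^{1/2}.\tag{11}
$$

*Proof.* We show that the output amplitudes are band-limited in $\theta$, and then apply Eq. (7) to their Fourier transforms.

Fix a function $h_0$ on $\mathbb R$ with $\|h_0\|_2=1$ whose Fourier transform is smooth and supported in $[-1,1]$. Put $c_0^6=\int t^6|h_0(t)|^2dt$ and

$$
h(\theta)=\prod_{l=1}^r(b/\sqrt r)^{1/2}\,h_0(b\theta_l/\sqrt r).
$$

Take $|h|^2$ as the prior. Minkowski's inequality in $L^3$, applied to $\sum_l\theta_l^2$, gives the moment bound. The Fourier transform of $h$ is supported in the ball of radius $b$.

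Rounding the output to a fine grid changes its root MSE by an arbitrarily small amount. After deferring measurements, we may thus assume that the algorithm prepares a pure state, measures it in a countable basis $\{|o\rangle\}$, and outputs $\hat u(o)$. Let $\Phi_o(\theta)$ be the amplitudes when the oracle is $U_\theta$.

Both $U_\theta$ and $U_\theta^{-1}$ extend to entire functions on $\mathbb C^r$. At $\theta+i\zeta$, the exponent $\pm(A_\theta+iA_\zeta)$ has a Hermitian part of norm $|\zeta|$. Each query, controlled or not, therefore has norm at most $e^{|\zeta|}$. It follows that $|\Phi_o(\theta+i\zeta)|\le e^{T|\zeta|}$.

By (T4), the Fourier transform of $f_o=h\Phi_o$ is supported in the closed ball of radius $T+b$. It is smooth because $f_o$ decays rapidly on $\mathbb R^r$.

Choose $\theta_o$ so that $D_p^{1/2}J\theta_o$ is the orthogonal projection of $D_p^{1/2}(\hat u(o)-\mu(0))$ onto the range of $D_p^{1/2}J$. Let $\chi_o$ be the unitary Fourier transform of $f_o(\cdot+\theta_o)$. Then

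$$
\begin{aligned}
\int\big|D_p^{1/2}(\hat u(o)-\mu(0)-J\theta)\big|^2|f_o|^2\,d\theta
&\ge\int\big|D_p^{1/2}J(\theta-\theta_o)\big|^2|f_o|^2\,d\theta\\
&=\int\big|D_p^{1/2}J\nabla\chi_o\big|^2
\ \ge\ \frac{\lambda(\Sigma_{\psi_0},p)}{(T+b)^2}\,\|f_o\|_2^2 .
\end{aligned}
$$

The equality is Plancherel's theorem. The last step rescales Eq. (7) to an open ball of any radius larger than $T+b$ and takes the limit.

Sum over $o$ and use $\sum_o\|f_o\|_2^2=1$. The left side becomes $\mathbb E|D_p^{1/2}(\hat u-\mu(\theta)+\delta(\theta))|^2$. Minkowski's inequality and the MSE guarantee give Eq. (11). ∎

### B. An algorithm attaining the bound

Once $\mu$ and $\Sigma_\psi$ are known roughly, we can prepare an approximate eigenvector of the generalized Grover operator directly. This avoids the constant-factor loss of Lemma 1.

**Lemma 4.** *Let $G$ be Hermitian with $\|G\|\le g_0$. Put $m_1=\langle\psi|G|\psi\rangle$ and $m_2=\langle\psi|G^2|\psi\rangle$. If $|m_1|$ is sufficiently small, then $\mathrm{Ref}_\psi\mathrm{Cay}(G)$ has an eigenvector $(1-iG)\psi+\mathcal O(|m_1|)$ with eigenphase*

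$$
\frac{2m_1}{1+m_2}+\mathcal O(m_1^2).
$$

*The threshold and the implied constants depend only on $g_0$.*

*Proof.* For small real $\tau$, put $\xi_\tau=(G-\tau)(1+\tau G)^{-1}\psi$. The function $\langle\psi|\xi_\tau\rangle$ is real and equals $m_1-\tau(1+m_2)+\mathcal O(\tau^2)$. By the intermediate value theorem, it has a zero with $|\tau|\le2|m_1|$. This zero satisfies $\tau=m_1/(1+m_2)+\mathcal O(m_1^2)$. For this $\tau$, define

$$
v^\pm=\psi\pm i\xi_\tau=(1\mp i\tau)(1\pm iG)(1+\tau G)^{-1}\psi .
$$

The second form gives $\mathrm{Cay}(G)v^-=e^{2i\arctan\tau}v^+$. The first gives $\mathrm{Ref}_\psi v^+=v^-$. Thus $v^-$ is the required eigenvector. ∎

Call a finitely supported probability distribution on $L^2$-normalized functions $\phi\in C_c^\infty(\mathbb R^M)$ a *design*. A design is *admissible* for a matrix $\tilde\Sigma$ if $4y^T\tilde\Sigma y<1$ on the support of each of its functions. The next lemma is proved in Appendix B 1.

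**Lemma 5.** *For every $\gamma>0$ there is a finite list of designs, each satisfying $\max_j\mathbb E_\phi\|\partial_j\phi\|_2^2\le\Lambda^2+\gamma$, such that every symmetric matrix in some neighborhood of the compact set $\{\Sigma_\psi:\psi\in\mathcal H\}$ has an admissible design in the list.*

*Proof of Theorem 2.* Equation (8) is proved in Appendix B 2. In particular, $\Lambda$ is finite.

*Lower bound.* Apply Lemma 3 with $b=\varepsilon^{-2/3}$. By Eq. (10), the last term of Eq. (11) is at most $2c_0^2r^2\varepsilon^{4/3}$. Therefore

$$
\varepsilon Q(\varepsilon)\ge\frac{\sqrt{\lambda(\Sigma_{\psi_0},p)}}{1+2c_0^2r^2\varepsilon^{1/3}}-\varepsilon^{1/3}.
$$

Let $\varepsilon\to0$, and then take the supremum over $\psi_0$ and $p$. This gives $\liminf\varepsilon Q(\varepsilon)\ge\Lambda$.

*Upper bound.* Fix $\gamma>0$ and the list from Lemma 5. Let $n$ be large and put $\Delta=n^{-9/10}$. Implied constants below depend on $M$ and the list, but not on $\psi$.

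*Step 1: coarse estimation.* Apply Theorem 1 with precision $\Delta/2$ to all $O_j$ and all $(O_jO_l+O_lO_j)/2$. By Markov's inequality, a run is $\Delta$-accurate in every coordinate with probability at least $3/4$. Medians of $\mathcal O(\log n)$ runs reduce the failure probability to $n^{-3}$, at a cost of $o(n)$ queries.

On success we obtain $u$ with $\|u-\mu\|_\infty\le\Delta$. Projecting the estimated covariance onto the positive semidefinite cone gives $\tilde\Sigma=\Sigma_\psi+\mathcal O(\Delta)$. For large $n$, an admissible design then exists. If none exists, the algorithm outputs $u$. All outputs are bounded, so failure of this step adds only $\mathcal O(n^{-3})$ to the MSE. We now condition on a successful outcome.

*Step 2: phase encoding.* Draw $\phi$ from an admissible design. Prepare a probe with amplitudes $c_x\propto\phi(x/2n)$, $x\in\mathbb Z^M$. On its support, $|x|=\mathcal O(n)$ and $\tilde\sigma_x^2:=x^T\tilde\Sigma x<n^2$. Define

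$$
\kappa_x=\frac1{n+\sqrt{n^2-\tilde\sigma_x^2}},\qquad G_x=\kappa_x\sum_jx_j(O_j-u_j).
$$

This choice satisfies $1+\kappa_x^2\tilde\sigma_x^2=2n\kappa_x\in[1,2]$. Hence $\|G_x\|=\mathcal O(1)$, and the moments of $G_x$ obey

$$
m_1=\kappa_x\,x\cdot(\mu-u)=\mathcal O(\Delta),\qquad1+m_2=2n\kappa_x+\mathcal O(\Delta).
$$

The eigenphase in Lemma 4 is therefore $x\cdot(\mu-u)/n+\mathcal O(\Delta^2)$.

The operator $1-iG_x$ has a block-encoding with normalization $\mathcal O(1)$, and $\|(1-iG_x)\psi\|\ge1$. By (T3), an $x$-controlled circuit $P_x$ with $\mathcal O(\log n)$ queries prepares the normalization of $(1-iG_x)\psi$, up to a phase and with error $1/n$. That phase cancels when we undo the preparation:

$$
P_x^\dagger\big(\mathrm{Ref}_\psi\mathrm{Cay}(G_x)\big)^nP_x|0\rangle=e^{ix\cdot(\mu-u)}|0\rangle+\mathcal O(n\Delta^2+\Delta+1/n).\tag{12}
$$

The error is $\mathcal O(n^{-4/5})$, uniformly in $x$. Implementing each Cayley gate with error $n^{-2}$ does not change this. Step 2 uses $2n+\mathcal O(\log n)$ queries.

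*Step 3: readout.* Perform the Fourier measurement, clip each $z_j$ to $[-\Delta,\Delta]$, and add it to $u_j$.

First ignore the error in Eq. (12). Then $z=\mu-u+\zeta$ modulo $2\pi$, where $\zeta\in[-\pi,\pi)^M$ is distributed as the Fourier measurement of the initial probe. Clipping ensures

$$
|\hat u_j-\mu_j|\le\min(|\zeta_j|,2\Delta)\le\frac\Delta{\sin\Delta}\,|e^{i\zeta_j}-1| .
$$

Write $\mathbf 1_j$ for the $j$th unit vector. Parseval's identity and convergence of Riemann sums give

$$
\mathbb E|e^{i\zeta_j}-1|^2=\sum_x|c_{x+\mathbf 1_j}-c_x|^2=\frac{\|\partial_j\phi\|_2^2+o(1)}{(2n)^2}.
$$

The $o(1)$ is uniform because only finitely many functions $\phi$ occur.

Now restore the error in Eq. (12). We always have $|\hat u_j-\mu_j|\le2\Delta$. The root MSE is thus a seminorm of the measured state vector, bounded by $2\Delta$ times its norm. The error changes it by $\mathcal O(\Delta n^{-4/5})=o(1/n)$.

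Averaging over $\phi$ and Step 1, every MSE is at most $(\Lambda^2+\gamma+o(1))/(2n)^2$. The total number of queries is $2n+o(n)$. Hence $\limsup\varepsilon Q(\varepsilon)\le\sqrt{\Lambda^2+\gamma}$ for every $\gamma>0$. ∎

## V. Applications

We apply both theorems to fermionic partial tomography. Section V A states and compares the bounds, and Sec. V B proves them.

### A. Main results

Let $\mathcal H$ be the $\eta$-particle sector of $N$ modes, with $1\le k\le\eta\le N-k$. For a $k$-element set $I$ of modes, let $a_I$ be the ordered product of its annihilation operators, and put $A_{II'}=a_I^\dagger a_{I'}$. As in Ref. [1], the observables are all $A_{II}$ and, for each unordered pair $I\ne I'$,

$$
A_{II'}+A_{I'I},\qquad i(A_{II'}-A_{I'I}).
$$

There are $M=\binom Nk^2$ of them, each of norm at most one. Define

$$
r_k=2\binom\eta k\binom{N-\eta}k,\qquad V_k=2\binom\eta k\binom{N-\eta+k}k .
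$$

**Theorem 3.** *There are universal constants $c,C,\varepsilon_0>0$ such that $k$-RDM estimation satisfies*

$$
c\min\Big\{\frac{\sqrt{r_k}}\varepsilon,\frac1{\varepsilon^2}\Big\}\le Q(\varepsilon)\le C\,\frac{\sqrt{V_k}}\varepsilon .\tag{13}
$$

*The upper bound holds for all $\varepsilon\in(0,1)$, and the lower bound holds for $\varepsilon\le\varepsilon_0$. Furthermore,*

$$
\sqrt{r_k}\le\lim_{\varepsilon\to0}\varepsilon Q(\varepsilon)\le\big(V_k^{1/3}+\pi^{2/3}\big)^{3/2}.\tag{14}
$$

Since $V_k/r_k\le\binom{2k}k$, Eq. (13) gives, for fixed $k$,

$$
Q(\varepsilon)=\Theta\big([\eta(N-\eta)]^{k/2}\big)/\varepsilon\qquad\text{whenever }\varepsilon\le\varepsilon_0/\sqrt{r_k}.
$$

At fixed filling, the upper bound is $\mathcal O(N^k)/\varepsilon$. Method II gives $\mathcal O(N^k\sqrt{N\log N})/\varepsilon$, and number-conserving shadows give $\mathcal O(N^k)/\varepsilon^2$ [1, 3].

For fixed $k$, the ratio of the two ends of Eq. (14) tends to one as $N-\eta\to\infty$. They are already close for the FeMo cofactor parameters of Ref. [1], namely $N=152$ and $\eta=113$. For $k=2$ we have $r_2=2\cdot6328\cdot741$ and $V_2=2\cdot6328\cdot820$, so

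$$
3062\le\lim_{\varepsilon\to0}\varepsilon Q(\varepsilon)\le3270 .
$$

### B. Upper and lower bounds for $k$-RDM estimation

*Proof of Theorem 3.* We start with the sum rule that also underlies the bound in Ref. [1]. For any operator $A$,

$$
(A+A^\dagger)^2+\big(i(A-A^\dagger)\big)^2=2(AA^\dagger+A^\dagger A).
$$

On $\mathcal H$, it follows that

$$
\sum_jO_j^2\le2\sum_{I,I'}A_{II'}^\dagger A_{II'}=2\sum_{I'}a_{I'}^\dagger\Big(\sum_Ia_Ia_I^\dagger\Big)a_{I'}=V_k .
$$

The inner sum counts $k$-subsets of the $N-\eta+k$ empty modes, and the outer sum counts $k$-subsets of the $\eta$ occupied modes. Theorems 1 and 2 now give both upper bounds.

For the lower bounds, let $\psi_0$ be an occupation basis state with occupied set $I_0$. Consider the $r_k$ observables that come from pairs with $I'\subseteq I_0$ and $I\cap I_0=\emptyset$. They have mean zero in $\psi_0$. Each pair maps $\psi_0$ to $\pm f$ and $\pm if$, where $f$ is an occupation basis state that differs from pair to pair. The vectors $\xi_j=O_j\psi_0$ are therefore orthonormal for the real inner product.

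Keep any $r\le r_k$ of these observables, which can only make the problem easier. For this subfamily, $\Sigma_{\psi_0}$ is the identity, and we may take $e_j=\xi_j$ and $J=2\cdot1$. For uniform $p$, Eq. (15) of Appendix B 2 gives $\lambda\ge r$. Taking $r=r_k$ in Theorem 2 proves the lower bound in Eq. (14).

Each retained observable changes the number of particles outside $I_0$ by $\pm k$. Every component of $e_\theta$ has exactly $k$ such particles, so $\langle e_\theta|O_j|e_\theta\rangle=0$. Equation (9) gives

$$
\mu(\theta)=\frac{\sin2|\theta|}{|\theta|}\,\theta,\qquad|\delta(\theta)|\le\frac43|\theta|^3 .
$$

Lemma 3 with $b=\sqrt r/(4\varepsilon)$ yields

$$
\frac{\sqrt r}{T+b}\le\varepsilon+\frac4{3\sqrt r}\Big(\frac{c_0r}b\Big)^3=\varepsilon+\frac{256}3c_0^3\,r\varepsilon^3 .
$$

Put $\varepsilon_0^2=3/(256c_0^3)$ and $r=\min\{r_k,\lfloor\varepsilon_0^2/\varepsilon^2\rfloor\}$. The right side is then at most $2\varepsilon$, so $T\ge\sqrt r/(4\varepsilon)$. This proves the lower bound in Eq. (13). ∎

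## VI. Discussion

The logarithmic factors in earlier QGE bounds are not intrinsic to multiple observables estimation. The total variance controls the query cost at every precision, and the covariance matrices determine its exact leading term as $\varepsilon\to0$.

Three limitations suggest further work. First, we have not optimized the constant in Theorem 1 or compared finite-size gate counts with those of Ref. [1]. Our probe has the same order of size as that of Method II, and is larger by a logarithmic factor than that of Method I.

Second, Theorem 2 is a limit at fixed observables. We do not bound the precision at which its leading term dominates, and we do not claim that its probes can be found or prepared efficiently.

Third, the lower bound in Eq. (13) becomes $\Omega(1/\varepsilon^2)$ when $\varepsilon\gg r_k^{-1/2}$. Collective shadow tomography [4, 5] becomes competitive there, and the exact complexity in that regime is not settled by our results.

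## Appendix A: Standard tools

**(T1) Linear combination of block-encodings** [22]. If $\sum_{j=0}^M|y_j|\le\alpha$, then $(y_0+\sum_jy_jO_j)/\alpha$ can be block-encoded with one controlled call to each $B_j$. The coefficients may be read from a control register. The additional gate count is polynomial in $M$ and the number of bits of precision.

**(T2) Singular vector transformation** [22]. Suppose $A/\alpha$ is block-encoded and all singular values of $A$ are at least one. Then the polar unitary of $A$ can be applied to any input with error $\epsilon$, including the error in the ancillas, using $\mathcal O(\alpha\log(1/\epsilon))$ calls to the encoding and its inverse.

**(T3) Fixed-point amplitude amplification** [23]. Suppose a circuit prepares a flagged state with amplitude at least $\alpha_0$. Then $\mathcal O(\alpha_0^{-1}\log(1/\epsilon))$ calls to the circuit and its inverse prepare that state with error $\epsilon$, up to a phase.

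**(T4) Paley–Wiener–Schwartz theorem** [24]. If $f$ is entire on $\mathbb C^r$ and $|f(\theta+i\zeta)|\le Ce^{R|\zeta|}$, then the distributional Fourier transform of its restriction to $\mathbb R^r$ is supported in the closed Euclidean ball of radius $R$.

## Appendix B: Technical lemmas

### 1. Proof of Lemma 5

Fix $\Sigma=\Sigma_\psi$ and $J$ as in Definition 1. Let $\Pi$ be the orthogonal projector onto $\ker J^T$, and let $\vartheta$ be a smooth bump function on that kernel. For a trial function $\chi$ in Eq. (7), put

$$
\phi(y)\propto\chi(J^Ty)\,\vartheta(\Pi y/R).
$$

A factor on a zero-dimensional space is taken to be one. The map $y\mapsto(J^Ty,\Pi y)$ is a linear isomorphism, so $\phi$ has compact support inside $\{4y^T\Sigma y<1\}$. As $R\to\infty$, the quantity $\sum_jp_j\|\partial_j\phi\|_2^2$ converges to the integral in Eq. (7). For every $p$, some admissible $\phi$ therefore satisfies

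$$
\sum_jp_j\|\partial_j\phi\|_2^2<\Lambda^2+\gamma .
$$

Let $\mathcal S$ be the convex hull of the vectors $(\|\partial_j\phi\|_2^2)_j$ over admissible $\phi$. Suppose $\mathcal S$ misses the open convex set $\{v:\max_jv_j<\Lambda^2+\gamma\}$. A separating hyperplane then gives a probability vector $p$ with $p\cdot v\ge\Lambda^2+\gamma$ on $\mathcal S$, a contradiction. Hence $\Sigma$ has an admissible design with the required bound.

The supports in a design are compact, so the matrices for which it is admissible form an open set. These open sets cover the compact set $\{\Sigma_\psi\}$. A finite subcover gives the list. ∎

### 2. Proof of Eq. (8)

Fix $\psi$ and $p$, and write $\lambda=\lambda(\Sigma_\psi,p)$. Rotate coordinates so that $J^TD_pJ=4\operatorname{diag}(s_1^2,\dots,s_r^2)$ with $s_l\ge0$. Then

$$
s:=\sum_ls_l=\operatorname{tr}\sqrt{D_p^{1/2}\Sigma_\psi D_p^{1/2}},\qquad\sum_ls_l^2=\operatorname{tr}(D_p\Sigma_\psi)\le1 .
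$$

The number $s$ is the trace norm of $\Sigma_\psi^{1/2}D_p^{1/2}$. The Cauchy–Schwarz inequality therefore gives $s^2\le\operatorname{tr}\Sigma_\psi$. It remains to prove

$$
s^2\le\lambda\le\min\big\{\pi^2s^2,\ (s^{2/3}+\pi^{2/3})^3\big\}.\tag{15}
$$

The case $r=0$ is trivial. Otherwise, the functional in Eq. (7) is $\mathcal E(\chi)=4\sum_ls_l^2\|\partial_l\chi\|_2^2$.

For the lower bound, put $X_l=\int y_l^2|\chi|^2$, so that $\sum_lX_l\le1$. The uncertainty relation gives $\|\partial_l\chi\|_2^2\ge1/(4X_l)$. Hence $\mathcal E(\chi)\ge\sum_ls_l^2/X_l\ge s^2$.

For the upper bounds, we use only $s_l\le1$. We may assume $s_l>0$, by raising zero values slightly and taking a limit. By density, Lipschitz trial functions that vanish outside the ball are allowed.

The box with half-sides $w_l=\sqrt{s_l/s}$ fits in the unit ball. The product $\prod_l\varphi_{w_l}(y_l)$ of the functions in Eq. (4) has $\mathcal E=\pi^2s^2$. This proves the first upper bound.

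For the second, let $f>0$ be such that $f^2$ is the centered Gaussian density with independent coordinates of variance $s_l/s$. Then $\mathcal E(f)=s^2$ and $\int|y|f^2\le1$. For $w>0$ and $t\in\mathbb R$, put $f_t(y)=f(y)\varphi_w(|y|-t)$. We have $\int\varphi_w^2=1$, $\int\varphi_w\varphi_w'=0$ and $\int(\varphi_w')^2=\pi^2/(4w^2)$. Therefore

$$
\int\mathcal E(f_t)\,dt=s^2+\frac{\pi^2}{w^2}\int\frac{\sum_ls_l^2y_l^2}{|y|^2}f^2\,dy\le s^2+\frac{\pi^2}{w^2}.
$$

The function $f_t$ vanishes outside the ball of radius $t+w$, and it is zero if $t\le-w$. For $t>-w$, rescaling gives $\mathcal E(f_t)\ge\lambda\|f_t\|_2^2/(t+w)^2$.

As a function of $t$, $\|f_t\|_2^2$ is a probability density with mean $\int|y|f^2\le1$. Jensen's inequality yields

$$
\lambda\le(1+w)^2\Big(s^2+\frac{\pi^2}{w^2}\Big).
$$

The choice $w=(\pi/s)^{2/3}$ gives $\lambda\le(s^{2/3}+\pi^{2/3})^3$, which completes Eq. (15). Taking suprema over $\psi$ and $p$ proves Eq. (8). ∎
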